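\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\Fb}{{\mathcal F}_b}
\newcommand{\vp}{\varphi}
\newcommand{\vph}{\hat{\varphi}}
\newcommand{\mi}{\mathfrak m}
\newcommand{\nt}{{\mathfrak n}_t}
\newcommand{\bnu}{\bar\nu}
\newcommand{\ta}{\tilde a}
\newcommand{\Lr}{L^{\mathrm{reg}}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\ord}{ord}
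\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}

\numberwithin{equation}{section}

\begin{document}

\title{Uniform two-sided estimates in Chevalley's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chevalley function, regular mapping, Izumi's inequality, subanalytic set}

\begin{abstract}
Consider an arbitrary analytic mapping with reduced source. We show that, at
every point where the mapping is regular in the sense of Gabrielov, the
Chevalley function is linear up to a bounded error. The slope and the error are
bounded uniformly on compact sets, even near nonregular points. Moreover, a
single linear bound serves for all points of a compact set at which some linear
bound exists. We prove the two-sided estimate also at the Nash points of any
closed subanalytic set. Examples show that the remaining hypotheses cannot be
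dropped.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\vp\colon X\to Y$ be a morphism of analytic spaces, let $a\in X$, and put
$b=\vp(a)$. Consider the pull-back $\vph^*_a\colon\Oh_{Y,b}\to\Oh_{X,a}$ of
completed local rings, and let $\ord$ denote order with respect to the maximal
ideal. Chevalley's lemma \cite{Ch} bounds the order of $\vph^*_a(F)$ in terms
of the order of $F$ modulo $\Ker\vph^*_a$. In other words, the
\emph{Chevalley function}
\[
l_{\vp^*}(a,k)\ :=\ \sup\{\ord\vph^*_a(F)\colon\
F\notin\Ker\vph^*_a+\widehat\mi_b^{k+1}\},\qquad k\in\N,
\]
takes finite values.

Suppose that the germ $X_a$ is reduced and irreducible. Let $r^1$ be the generic
rank of $\vp$ at $a$, and let $r^2$, $r^3$ be the Krull dimensions of
$\Oh_{Y,b}/\Ker\vph^*_a$ and $\cO_{Y,b}/\Ker\vp^*_a$. One has
$r^1\le r^2\le r^3$, and $\vp$ is \emph{regular at} $a$ if $r^1=r^3$. By
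Gabrielov's theorem \cite{Ga}, it is enough that $r^1=r^2$. If $X_a$ is
reducible, we call $\vp$ regular at $a$ when its restriction to each irreducible
component of $X_a$ is regular.

For a mapping of manifolds, three results are known. Regularity at $a$ is
equivalent to a linear upper bound for $l_{\vp^*}(a,\cdot)$ (Izumi \cite{Iz}).
If $\vp$ is regular everywhere, then $l_{\vp^*}(\cdot,k)$ is locally bounded for
each $k$ (Bierstone and Milman \cite{BM87}). Under the same hypothesis, the main
theorem of Adamus, Bierstone and Milman \cite[Theorem 1.1]{ABM} gives a bound
$l_{\vp^*}(a,k)\le\alpha_Lk+\beta_L$ on every compact set $L$. We determine the
Chevalley function up to a uniformly bounded error, for a mapping that need not
be regular everywhere and whose source may be singular:

\begin{theorem}\label{thm:main1}
Let $\vp\colon X\to Y$ be any morphism of complex-analytic spaces, where $X$ is
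reduced, and let $L\subset X$ be compact. Then there is a constant $C$ with the
following properties, for all $a\in L$.
\begin{enumerate}
\item If $\vp$ is regular at $a$, then there exists $\alpha(a)\in[0,C]$ such that
\[
|\,l_{\vp^*}(a,k)-\alpha(a)k\,|\ \le\ C,\qquad k\in\N.
\]
\item If $l_{\vp^*}(a,\cdot)$ has any linear upper bound, then
$l_{\vp^*}(a,k)\le Ck$, $k\in\N$.
\end{enumerate}
\end{theorem}

The theorem applies to real-analytic mappings of manifolds by complexification.
The slope $\alpha(a)=\lim l_{\vp^*}(a,k)/k$ is the best possible at each point,
and the single value $l_{\vp^*}(a,k)$ determines it to within $C/k$. If $X_a$ is
reducible, then (2) may apply when (1) does not. At such a point the error can
have order $\sqrt k$ (Example \ref{ex:sqrt}). For nonreduced $X$, pointwise
linear bounds need not be uniform, even if $\vp|X_{\mathrm{red}}$ is regular
(Example \ref{ex:nonred}).

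Now let $X$ be a closed subanalytic subset of $\R^n$, and let $b\in X$. The
\emph{formal local ideal} $\Fb(X)\subset\R\ps{y-b}$ consists of the series that
vanish along all analytic arcs in $X$ through $b$. If $X$ is the image of a
proper real-analytic mapping $\psi$ from a manifold, then
$\Fb(X)=\bigcap_{\psi(a)=b}\Ker\hat\psi^*_a$ (see \cite{BM98},
\cite[\S3.3]{ABM}). Let $\mu_{X,b}(F)$ be the supremum of the integers $l$ such
that the Taylor polynomial $T^l_bF$ is $O(|y-b|^l)$ on $X$ near $b$. The
Chevalley function of $X$ is
\[
l_X(b,k)\ :=\ \sup\{\mu_{X,b}(F)\colon\ F\notin\Fb(X)+\widehat\mi_b^{k+1}\}.
\]
A closed subanalytic set is \emph{Nash} if it is the image of a proper regular
real-analytic mapping. We call $b$ a \emph{Nash point} of $X$ if $X$ coincides
with a Nash set near $b$. We call $b$ a \emph{formally Nash point} if
$\Fb(X)=\Fb(X')$ for some Nash set $X'\subset X$. The second theorem of
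\cite{ABM} gives a uniform linear upper bound for $l_X$ when every point of $X$
is formally Nash.

\begin{theorem}\label{thm:main2}
Let $X$ be any closed subanalytic subset of $\R^n$, and let $K\subset X$ be
compact. Then there is a constant $C$ with the following properties, for all
$b\in K$.
\begin{enumerate}
\item If $b$ is a Nash point, then there exists $\alpha(b)\in[0,C]$ such that
\[
|\,l_X(b,k)-\alpha(b)k\,|\ \le\ C,\qquad k\in\N.
\]
\item If $b$ is a formally Nash point, then $l_X(b,k)\le Ck$, $k\in\N$.
\end{enumerate}
\end{theorem}

The exact analogue of Theorem \ref{thm:main1}(2) is false for sets: a compact
subanalytic set can have a linear bound at every point and no uniform linear
bound (Example \ref{ex:set}).

The proofs rest on the construction of \emph{approximate powers}. Given $F$ and a
real number $\kappa>0$, we find a function $G$ whose orders of vanishing
compare with those that $F^\kappa$ would have, up to bounded errors. Taking
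$\kappa$ small, we bound the slope by one value of the Chevalley function.
Letting $\kappa$ vary, we get the lower estimate.

This construction adapts Demailly's use of the Ohsawa--Takegoshi theorem
\cite{De}. Its algebraic counterpart is the multiplier ideal proof of Izumi's
inequality by Ein, Lazarsfeld and Smith; for one valuation on a smooth variety,
a two-sided estimate can be read off from \cite[Theorem A]{ELS}. See \cite{Ta},
\cite{HKV} for related arguments on singular varieties. Uniform Izumi
inequalities are known for algebraic families of klt singularities \cite{BL} and
for normal varieties \cite{Po}. Finiteness properties of ideals of relations up
to the nonregular locus go back to Paw{\l}ucki \cite{Pa}. We derive those that
we need from the rank theorem for Eisenstein series of Belotto da Silva, Curmi
and Rond \cite{BCR1}, \cite{BCR2}.

\begin{remark}
We do not use the main theorems of \cite{ABM}. Their proofs rely on Lemma 4.3 of
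that paper (we refer to the arXiv version). It asserts that, on a leaf where the
diagram of initial exponents is constant, the Chevalley function exceeds its
generic value by at most a constant independent of $k$. The constant obtained
there in fact depends on $k$. For example, $\vp(x)=x^2$ has no relations, and
$l_{\vp^*}(a,k)=k$ for $a\ne0$, whereas $l_{\vp^*}(0,k)=2k$. The arguments below
therefore also supply proofs of those theorems that avoid this lemma.
\end{remark}

\section{Techniques}

\subsection{Orders of vanishing}
Let $\kk$ be a field containing $\C$, let $y=(y_1,\dots,y_n)$, and let
$\mi=(y)\subset\kk\ps y$. The order of a vector of power series means the least
order of its components. For a proper ideal $I$, set
\[
\nu_I(F):=\sup\{k\colon F\in I+\mi^k\},\qquad
\bnu_I(F):=\lim_{j\to\infty}\nu_I(F^j)/j .
\]

\begin{remark}\label{rem:trunc}
Each order function $\omega$ that we use satisfies $\omega\ge\ord$ and
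$\omega(F\pm G)\ge\min\{\omega(F),\omega(G)\}$. So a finite value $\omega(F)$ is
unchanged when we add to $F$ a series of order $>\omega(F)$. This will allow us
to replace formal series by polynomials.
\end{remark}

\subsection{Noether normalization}
Let $\cP\subset\kk\ps y$ be a prime ideal, and put $R=\kk\ps y/\cP$, $r=\dim R$,
$y'=(y_1,\dots,y_r)$, $R_0=\kk\ps{y'}$.

\begin{definition}
A \emph{frame} for $\cP$ is a choice of linear coordinates $y$ and of a linear
form $z$, all defined over $\C$, such that:
\begin{itemize}
\item[(a)] for each $i>r$, $\cP$ contains a polynomial
$P_i=y_i^{d_i}+\sum_{j\ge1}c_{ij}(y')y_i^{d_i-j}$ with $\ord c_{ij}\ge j$ (so
that $R$ is a finite extension of $R_0$);
\item[(b)] $z$ generates the field $\Frac R$ over $\Frac R_0$.
\end{itemize}
\end{definition}

Given a frame, let $d$ be the degree of this field extension. Let
$\Delta\in R_0\setminus\{0\}$ be the determinant of the matrix
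$(\Tr z^{i+j})_{0\le i,j<d}$; it is the discriminant of the minimal polynomial
of $z$. For $F\in R$,
\begin{equation}\label{eq:theta}
\Delta F=\sum_{i<d}\theta_i(F)z^i,\quad\text{where}\quad
\theta(F):=\mathrm{adj}(\Tr z^{i+j})\cdot(\Tr Fz^j)_{j<d}\in R_0^d .
\end{equation}
The mapping $\theta\colon R\to R_0^d$ is $R_0$-linear and injective. We write the
characteristic polynomial of $F$ as $T^d+\sum_{j\ge1}\chi_j(F)T^{d-j}$; then
$\chi_j(F)\in R_0$.

\begin{lemma}\label{lem:frame}
Frames exist. For any frame and any $F$,
\[
\nu_\cP(F)\ \le\ \bnu_\cP(F)\ =\ \min_j\frac{\ord\chi_j(F)}{j}\ \le\ \ord\theta(F).
\]
\end{lemma}

\begin{proof}
We can assume that $r\ge1$. Choose $y'$ to be a homogeneous system of parameters
of the associated graded ring of $R$; general linear forms over $\C$ will do.
Then $R$ is finite over $R_0$, and $\mi^{e+1}R=(y')\mi^eR$ for some $e$. Extend
$\ord$ to a real-valued valuation $w$ of an algebraic closure of $\Frac R_0$,
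and let $\iota$ run over the $R_0$-embeddings of $R$ in this field. Then
$w\circ\iota\ge0$ on $R$, and the preceding equality gives $w(\iota y_i)\ge1$ for
all $i$. So the minimal polynomials of the $y_i$ satisfy (a). A general $z$
satisfies (b).

For an arbitrary frame, (a) gives $w(\iota y_i)\ge1$. Put
$\omega(F)=\min_\iota w(\iota F)$. This equals $\min_j\ord\chi_j(F)/j$, by the
Newton polygon, and $\nu_\cP\le\omega\le\ord\theta$. The Artin--Rees lemma for
$\theta(R)\subset R_0^d$ gives $\ord\theta\le\nu_\cP+\mathrm{const}$. Since
$\omega(F^j)=j\omega(F)$, we get $\omega=\bnu_\cP$.
\end{proof}

\subsection{Specialization}
Let $D$ be a closed polydisc (possibly a point), and let $A$ be the ring of
functions holomorphic near $D$. Then $A$ is a Noetherian unique factorization
domain \cite{Fr}, \cite{Da}. Put $\kk=\Frac A$. A statement holds for
\emph{general} $t\in D$ if it holds outside the zero set of a nonzero element of
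$A$.

Let $B=A[1/f]$, where $f\ne0$. If $f(t)\ne0$, let $\nt\subset B$ be the kernel
of evaluation at $t$. If $h$ is a power series over $B$, then $h_t$ denotes the
series obtained by evaluating its coefficients. We use the same notation for
vectors and submodules. The following is a form of the uniform Artin--Rees lemma
(cf.\ \cite[\S7]{BM87}).

\begin{lemma}\label{lem:spec}
Let $N$ be a submodule of $E=B\ps y^d$. There exists $c\in\N$ such that, for
general $t$, the following holds for all $k$: if $h\in N$ and
$\ord h_t\ge k+c$, then $h\in\nt N+(y)^kN$. In particular, the elements of $N_t$
of order $\ge k+c$ lie in $\mi^kN_t$.
\end{lemma}

\begin{proof}
Put $Q=E/N$. The module $\bigoplus_l(y)^lQ/(y)^{l+1}Q$ is finite over $B[y]$. By
generic freeness, it becomes free over $B$ after we invert one nonzero element,
and then all $Q/(y)^lQ$ become flat. So, for general $t$, all the inclusions
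$N/(N\cap(y)^lE)\to E/(y)^lE$ remain injective modulo $\nt$. Thus $h\in N$ and
$\ord h_t\ge l$ imply that $h\in\nt N+N\cap(y)^lE$. Now apply the Artin--Rees
lemma over $B\ps y$.
\end{proof}

Let $\bar\kk$ be an algebraic closure of $\kk$. An \emph{Eisenstein series} is an
element of one of the rings $A[1/f]\ps y[\xi]$, where $0\ne f\in A$ and
$\xi\in\bar\kk$. The Weierstrass preparation theorem holds for these series, and
so does the following version of Gabrielov's theorem.

\begin{theorem}[{\cite[Theorem 1.1, Remark 1.3]{BCR1}, \cite[\S3]{BCR2}}]
\label{thm:BCR}
Let $\Psi\in A\ps x^n$, $\Psi(0)=0$, and let
$\cP=\{F\in\bar\kk\ps y\colon F\circ\Psi=0\}$. If the rank of the Jacobian matrix
of $\Psi$ equals $\dim\bar\kk\ps y/\cP$, then $\cP$ is generated by Eisenstein
series.
\end{theorem}

\begin{lemma}\label{lem:eis}
Let $\Psi'\in A\ps x^r$ have Jacobian rank $r$, with $\Psi'(0)=0$, and use
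$\Psi'$ to embed $\kk\ps{y'}$ in $\kk\ps x$. If $h\in A\ps x$ is integral over
$\kk\ps{y'}$, then its minimal polynomial has coefficients in $A[1/f]\ps{y'}$,
for some $f\ne0$.
\end{lemma}

\begin{proof}
We can assume that $h(0)=0$. The ideal of relations of $(\Psi',h)$ in
$\bar\kk\ps{y',T}$ contains a monic polynomial in $T$. Since $r^1\le r^2$, both
ranks of $(\Psi',h)$ equal $r$. The ideal is therefore a prime of height one,
generated by a Weierstrass polynomial $P$. By Theorem \ref{thm:BCR} and
preparation, $P$ is Eisenstein. Apply a $\kk$-linear projection
$\bar\kk\to\kk$ to its coefficients. We get a monic relation of the same degree,
which is the least possible, with coefficients in some $A[1/f]\ps{y'}$.
\end{proof}

\subsection{$L^2$ extension}
Let $dV$ denote Lebesgue measure.

\begin{theorem}[\cite{OT}]\label{thm:OT}
Let $W$ be a Stein manifold with a local biholomorphism $\pi$ into the unit ball
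of $\C^r$, and let $u$ be a continuous plurisubharmonic function on $W$. For each
$\zeta\in W$, there is a holomorphic function $g$ on $W$ such that
\[
g(\zeta)=1,\qquad \int_W|g|^2e^{-u}\,\pi^*dV\ \le\ C_r\,e^{-u(\zeta)},
\]
where $C_r$ depends only on $r$.
\end{theorem}

This is the Ohsawa--Takegoshi theorem for forms of top degree on a Stein
manifold, applied successively to the $r$ hypersurfaces $\pi_i=\pi_i(\zeta)$. One
starts with the function on $\pi^{-1}(\pi(\zeta))$ that is $1$ at $\zeta$ and $0$
elsewhere.

\section{Ideals of relations and approximate powers}\label{sec:rel}

In this section, $M$ is a finite disjoint union of open balls in spaces $\C^m$,
$L\subset M$ is a finite union of closed balls, and $\psi\colon M\to\C^n$ is
holomorphic. Let $\Lr$ be the set of points of $L$ where $\psi$ is regular. For
$a\in M$ and $F\in\C\ps y$, put
\[
\psi_a(x):=\psi(a+x)-\psi(a),\qquad v_a(F):=\ord(F\circ\psi_a).
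\]
Let $\cR_a=\{F\colon F\circ\psi_a=0\}$, a prime ideal, and write $\nu_a$, $\bnu_a$
for $\nu_{\cR_a}$, $\bnu_{\cR_a}$. Thus
$l_{\psi^*}(a,k)=\max\{v_a(F)\colon\nu_a(F)\le k\}$.

\subsection{Families of regular points}

\begin{proposition}\label{prop:fam}
Let $s\ge2$. There exists $c\in\N$ such that, for all $a^1,\dots,a^s\in\Lr$ and
all $i,j$:
\begin{enumerate}
\item $\bnu_{a^i}\le\nu_{a^i}+c$, and $\cR_{a^i}$ has a frame for which
$\delta=\ord\Delta$ satisfies $\delta\le c$ and $l_{\psi^*}(a^i,\delta)\le c$.
\item If $\cR_{a^j}\not\subset\cR_{a^i}$, then there exists $H\in\cR_{a^j}$ such
that $\nu_{a^i}(HG)\le\nu_{a^i}(G)+c$ for all $G$.
\item $\min_i\nu_{a^i}\le\nu_{\cR}+c$, where $\cR=\bigcap_i\cR_{a^i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma\colon\Lambda\to M^s$ be a holomorphic mapping from a manifold, and
let $K\subset\Lambda$ be compact. We show, by induction on $\dim\Lambda$, that
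one constant serves for all tuples of regular points in $\sigma(K)$. We can
assume that $K$ is a closed polydisc $D$, and that $\sigma(D)$ contains a tuple
of regular points. It is enough to find a constant that serves for $\sigma(t)$,
for general $t\in D$. Indeed, the excluded hypersurface is the image of a proper
mapping from a manifold of smaller dimension, by resolution of singularities.

Write $\sigma=(\sigma^1,\dots,\sigma^s)$. Fix $i$, and put $a(t)=\sigma^i(t)$. Let
$\Psi\in A\ps x^n$ be the series with $\Psi_t=\psi_{a(t)}$. Its Jacobian matrix
has rank $r$, the generic rank of $\psi$ on the ball containing $a(D)$. Let
$\cP\subset\kk\ps y$ be the ideal of relations of $\Psi$, and let
$R=\kk\ps y/\cP$.

\smallskip\emph{Step 1. $\dim R=r$.}
The coefficients of $\Psi$ generate a countable subring $A_0$ of $A$. Regularity
is an open condition. By Baire's theorem, there exists $t_0\in D$ such that
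$a(t_0)$ is regular and no nonzero element of $A_0$ vanishes at $t_0$. By
Chevalley's lemma, for large $l$, the space $(\cP+\mi^{k+1})/\mi^{k+1}$ consists
of the $k$-jets of the polynomials $F$ of degree $\le l$ such that
$\ord F\circ\Psi>l$. Its dimension is therefore determined by the ranks of
matrices over $A_0$. The same description holds for $\Psi_{t_0}$, and evaluation
at $t_0$ preserves these ranks. So $R$ and $\C\ps y/\cR_{a(t_0)}$ have the same
Hilbert--Samuel function.

\smallskip\emph{Step 2. A common denominator.}
Choose a frame for $\cP$, with $P_j$ the minimal polynomial of $y_j$, $j>r$. Let
$P$ be the minimal polynomial of $z$. Differentiating the relations
$P_j\circ\Psi=0$, we see that $(\Psi_1,\dots,\Psi_r)$ has Jacobian rank $r$. The
trace of an element is a rational multiple of a coefficient of its minimal
polynomial. So Lemma \ref{lem:eis} provides $B=A[1/f]$ containing all the
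coefficients of $P$, of the $P_j$, and of the $\theta(e)$, where $e$ runs over the
monomials in $y_{r+1},\dots,y_n$ of degree $<d_j$ in each $y_j$. We take the same
$f$ for all $i$.

Put $I=\cP\cap B\ps y$; clearly $I_t\subset\cR_{a(t)}$. By Weierstrass division
by the $P_j$, the monomials $e$ generate $B\ps y/I$ over $B\ps{y'}$. Hence
$\theta$ maps $B\ps y/I$ isomorphically onto a submodule $N$ of $B\ps{y'}^d$. Let
$c_0$ be the constant of Lemma \ref{lem:spec} for $N$. If
$F\in\C\ps y\subset B\ps y$ and $\ord\theta(F)_t\ge k+c_0$, with $t$ general, then
$F\in I+(\nt+(y')^k)B\ps y$. Evaluating at $t$, we get
\begin{equation}\label{eq:AR}
\ord\theta(F)_t\ge k+c_0\ \Longrightarrow\ F\in I_t+\mi^k .
\end{equation}

\smallskip\emph{Step 3. Specialization of the frame.}
Let $\delta=\ord\Delta$. For $g\in\kk\ps{y'}^d$, write $g(z)=\sum g_jz^j$. By Lemma
\ref{lem:frame}, $\nu_\cP(g(z))\le\delta+\ord g$. By Chevalley's lemma over
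$\kk$, there exists $\lambda$ such that
\begin{equation}\label{eq:chev}
\ord\bigl(g(z)\circ\Psi\bigr)>\lambda\ \Longrightarrow\ \ord g>\delta+c_0 .
\end{equation}
The coefficients of $g(z)\circ\Psi$ of degree $\le\lambda$ are linear forms over
$A$ in finitely many coefficients of $g$. According to \eqref{eq:chev}, each
coefficient of $g$ of degree $\le\delta+c_0$ is a $\kk$-linear combination of
these forms. Only finitely many denominators occur. So, for general $t$,
\eqref{eq:chev} holds for $\Psi_t$ and all $g\in\C\ps{y'}^d$. Also
$\ord\Delta_t=\delta$ for general $t$.

For such $t$, the ring $\C\ps y/\cR_{a(t)}$ is finite over $\C\ps{y'}$, because of
the relations $(P_j)_t$, and it contains $\C\ps{y'}$, because its dimension is at
least $r$. By \eqref{eq:chev}, $z$ satisfies no monic equation of degree $<d$ in
this ring. So its minimal polynomial is $P_t$, with discriminant $\Delta_t$.
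Evaluating \eqref{eq:theta}, we get
\[
\Delta_tF\ \equiv\ \sum_{j<d}\theta_j(F)_t\,z^j \pmod{\cR_{a(t)}},
\qquad F\in\C\ps y .
\]
Therefore $(y,z)$ is a frame for $\cR_{a(t)}$, and the associated mapping is
$F\mapsto\theta(F)_t$. From \eqref{eq:AR} and Krull's intersection theorem, we
conclude that
\begin{equation}\label{eq:It}
\cR_{a(t)}=I_t,\qquad \ord\theta(F)_t\le\nu_{a(t)}(F)+c_0 .
\end{equation}
Thus $\bnu_{a(t)}\le\nu_{a(t)}+c_0$, by Lemma \ref{lem:frame}. If
$\nu_{a(t)}(F)\le\delta$, then \eqref{eq:chev} with $g=\theta(F)_t$ gives
$v_{a(t)}(F)\le v_{a(t)}(\Delta_tF)\le\lambda$. This proves (1).

\smallskip\emph{Step 4. Several points.}
Write $I^i$, $\Psi^i$ for the objects above associated to $\sigma^i$, and put
$a^i=\sigma^i(t)$, with $t$ general. If $I^j\subset I^i$, then
$\cR_{a^j}\subset\cR_{a^i}$, by \eqref{eq:It}. Otherwise, fix
$H\in I^j\setminus I^i$. Since $H\circ\Psi^i\ne0$, we have
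$H_t\in\cR_{a^j}\setminus\cR_{a^i}$ for general $t$. Let $c_1$ be the constant of
Lemma \ref{lem:spec} for the ideal $(H)+I^i$. If $\nu_{a^i}(H_tG)\ge k+c_1$, then
$H_tG\in\mi^kH_t+\cR_{a^i}$. Since $\cR_{a^i}$ is prime, $\nu_{a^i}(G)\ge k$. This
proves (2).

Let $c_2$ be the constant of Lemma \ref{lem:spec} for the submodule $N'$ of
$B\ps y^s$ generated by $(1,\dots,1)$ and $\bigoplus I^i$. Suppose that
$\nu_{a^i}(F)\ge k+c_2$ for all $i$. Then $(F,\dots,F)$ is congruent modulo
$\bigoplus\cR_{a^i}$ to an element of $N'_t$ of order $\ge k+c_2$, hence to
$(F',\dots,F')$ for some $F'\in\mi^k$. This proves (3).
\end{proof}

\subsection{Approximate powers}
Let $a\in\Lr$. Let $Z\subset(\C^n,0)$ be the irreducible germ defined by the
convergent relations of $\psi_a$. Its dimension $r$ is the generic rank of
$\psi_a$. The completion of an analytic local domain is a domain, so that
$\Oh_{Z,0}=\C\ps y/\cR_a$. Choose a frame for $\cR_a$, and put $\delta=\ord\Delta$.
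Then $\pi=y'\colon Z\to(\C^r,0)$ is a finite mapping of degree $d$. The trace of
a convergent series is convergent, and is given by summation over the fibres of
$\pi$.

\begin{lemma}\label{lem:power}
Let $F\in\mi\setminus\cR_a$ be a polynomial.
\begin{enumerate}
\item There is a nonconstant analytic arc $\gamma$ in $Z$, with $\gamma(0)=0$,
such that $\ord F\circ\gamma=\bnu_a(F)\ord\gamma$.
\item For every real $\kappa>0$, there exists $G\in\C\{y\}$ such that
\[
\nu_a(G)\ \le\ \kappa\,\bnu_a(F)+\delta,
\]
and $|G|^2|F|^{-2\kappa}$ is integrable on $Z$ near $0$, with respect to $\pi^*dV$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $r\ge1$. Take a bounded representative $Z$ that is finite over a small
ball $U\subset\C^r$, with $\pi^{-1}(0)=\{0\}$. Put
$U'=U\setminus\{\Delta\chi_d(F)=0\}$ and $W=\pi^{-1}(U')$. Then $W$ is a Stein
manifold, $W\to U'$ is a $d$-sheeted covering, and $F$ has no zeros in $W$.

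Choose $\eta\in\C^r\setminus\{0\}$ outside the zeros of the initial forms of
$\Delta$ and of the nonzero $\chi_j(F)$. Put $q=d!$. The arc
$\tau\mapsto\tau^q\eta$ has $d$ lifts to $Z$, which lie in $W$ for small
$\tau\ne0$. Each has order $q$, by condition (a). The values of $F$ on the lifts
are the roots of its characteristic polynomial at $\tau^q\eta$. By Lemma
\ref{lem:frame} and the Newton polygon, one lift $\gamma$ satisfies
\[
\ord F\circ\gamma=q\,\bnu_a(F),\qquad \ord\Delta\circ\gamma=q\delta .
\]
This proves (1).

Let $\mathcal H$ be the space of holomorphic functions $g$ on $W$ such that
\[
\|g\|^2:=\int_W|g|^2|F|^{-2\kappa}\,\pi^*dV<\infty .
\]
Since $F$ and $z$ are bounded, the functions $\Tr gz^j$ have norm $O(\|g\|)$ in
$L^2(U')$. They therefore extend holomorphically to $U$, and are $O(\|g\|)$
uniformly on a fixed smaller ball. Define $\theta(g)$ by the formula in
\eqref{eq:theta}, and set $G_g=\sum\theta_i(g)z^i\in\C\{y\}$. Then $G_g=\Delta g$ on
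$W$, and $G_g\circ\gamma$ is $O(\|g\|)$ on a fixed disc. Let $l$ be the least
order of $G_g\circ\gamma$, $g\in\mathcal H$; it is finite, by Theorem
\ref{thm:OT}. By the Schwarz lemma,
\[
|G_g(\gamma(\tau))|\ \le\ \mathrm{const}\,\|g\|\,|\tau|^l
\]
for small $\tau$, with a constant independent of $g$ and $\tau$.

For each small $\tau\ne0$, Theorem \ref{thm:OT} with $u=2\kappa\log|F|$ gives $g$
such that $g(\gamma(\tau))=1$ and $\|g\|^2\le C_r|F(\gamma(\tau))|^{-2\kappa}$.
Hence
\[
|\Delta(\gamma(\tau))|\,|F(\gamma(\tau))|^\kappa\ \le\ \mathrm{const}\,|\tau|^l ,
\]
so that $l\le q(\delta+\kappa\bnu_a(F))$. Take $G=G_g$ with $\ord G\circ\gamma=l$.
Since $\cR_a$ vanishes along $\gamma$, we have $q\,\nu_a(G)\le l$.
\end{proof}

We next bound the order of $G$ in the source from below. To treat singular spaces
and subanalytic sets together, we measure this order along arcs. Fix a
holomorphic factorization
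\[
\psi=\vp\circ\rho,\qquad \rho\colon M\to\C^p,
\]
where $\rho$ is nonconstant on each ball. Let $\K=\C$ or $\R$. In the case $\K=\R$,
we assume that $\vp$ and $\rho$ are complexifications of real mappings, and we
consider only real points $a$. Set
\[
\mu_a(F)\ :=\ \inf_\gamma\frac{\ord(F\circ\psi_a\circ\gamma)}{\ord(\rho_a\circ\gamma)},
\qquad F\in\C\ps y,
\]
where $\gamma\colon(\K,0)\to(\K^m,0)$ runs over the analytic arcs such that
$\rho_a\circ\gamma\ne0$. Then $\nu_a\le\mu_a\le v_a$, and $\mu_a=v_a$ if $\rho$ is
the identity of a ball.

\begin{lemma}\label{lem:lower}
There is a constant $\beta$, depending only on $\psi$ and $L$, with the following
property. Let $a$, $F$, $\kappa$, $G$ be as in Lemma \ref{lem:power}, and let
$a'\in\Lr$ satisfy $\cR_{a'}=\cR_a$. Then
\[
\mu_{a'}(G)\ge\kappa\,\mu_{a'}(F)-\beta,\qquad v_{a'}(G)\ge\kappa\,v_{a'}(F)-\beta .
\]
\end{lemma}

\begin{proof}
The germ $\psi_{a'}$ maps into $Z$ and has generic rank $r$. Since $\pi$ is
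finite, $\pi\circ\psi_{a'}$ has generic rank $r$. After reordering the $x_i$, its
Jacobian determinant $J$ with respect to $x_1,\dots,x_r$ is nonzero. Up to
translation, $J$ belongs to the finite-dimensional space spanned by the
$r\times r$ minors of $d\psi$ on the ball containing $a'$. Order of vanishing is
finite and upper-semicontinuous on the product of this ball with the unit sphere
of that space. Hence $m+\ord J\le\beta$, where $\beta$ depends only on $\psi$ and
$L$.

Put $f=F\circ\psi_{a'}$ and $g=G\circ\psi_{a'}$; both are nonzero. Let $V\subset\C^m$
be a small ball about $0$. Outside a proper analytic subset of $V$, the mapping
\[
x\ \mapsto\ (\psi_{a'}(x),x_{r+1},\dots,x_m)\in W\times\C^{m-r}
\]
is a local biholomorphism. The number of points in its fibres is bounded
\cite[Theorem 3.14]{BM88}. By a change of variables,
\begin{equation}\label{eq:int}
\int_V|Jg|^2|f|^{-2\kappa}\,dV<\infty .
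\end{equation}

Let $\gamma$ be an arc as in the definition of $\mu_{a'}$, and let
$e=\ord\rho_{a'}\circ\gamma$. For a nonzero $h\in\C\{x\}$, write
\[
h(\gamma(\tau)+\tau^{e+1}\xi)=\tau^{u(h)}\bigl(h_0(\xi)+O(\tau)\bigr),
\]
where $h_0$ is a nonzero polynomial in $\xi\in\C^m$. Then $u$ is a valuation.
Restrict \eqref{eq:int} to the ball with centre $\gamma(\tau)$ and radius
$|\tau|^{e+1}$. We find that
\[
|\tau|^{2(m(e+1)+u(Jg)-\kappa u(f))}
\int_{|\xi|<1}|J_0g_0+O(\tau)|^2\,|f_0+O(\tau)|^{-2\kappa}\,dV
\]
is bounded as $\tau\to0$. The last integral stays away from $0$, by Fatou's lemma.
Therefore
\[
u(g)\ \ge\ \kappa u(f)-u(J)-m(e+1).
\]

We estimate the three values of $u$. Setting $\xi=0$ gives
$\ord g\circ\gamma\ge u(g)$. The coefficient of $\xi^\alpha$ in
$J(\gamma+\tau^{e+1}\xi)$ is $\tau^{(e+1)|\alpha|}(\partial^\alpha J)(\gamma)/\alpha!$,
so that $u(J)\le(e+1)\ord J$. Finally, choose $\xi\in\K^m$ with $f_0(\xi)\ne0$.
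Along the arc $\gamma+\tau^{e+1}\xi$, the order of $\rho_{a'}$ is still $e$, so that
$u(f)\ge e\,\mu_{a'}(F)$. It follows that
\[
\frac{\ord g\circ\gamma}{e}\ \ge\ \kappa\,\mu_{a'}(F)-\Bigl(1+\frac1e\Bigr)\beta .
\]
Replacing $\gamma(\tau)$ by $\gamma(\tau^j)$ multiplies $e$ by $j$ and does not
change the left-hand side. This gives the first inequality. The second is the
special case where $\rho$ is the identity.
\end{proof}

\subsection{Chevalley function of a subset of a fibre}
Let $S$ be a nonempty subset of $L$ contained in a fibre of $\psi$. Put
$\cR_S=\bigcap_{a\in S}\cR_a$, $\nu_S=\nu_{\cR_S}$, $\bnu_S=\bnu_{\cR_S}$, and
\[
\mu_S:=\inf_{a\in S}\mu_a,\qquad l_S(k):=\sup\{\mu_S(F)\colon\nu_S(F)\le k\}.
\]
Note that $l_S(0)=0$. If $\K=\R$, then $l_S$ can be computed with real series,
because $\nu_S(F)$ and $\mu_S(F)$ are the minima of their values on the real and
imaginary parts of $F$.

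\begin{remark}\label{rem:s}
The ideal $\cR_a$ is constant on each connected component of a fibre
\cite[Lemma 5.1]{BM98}. (If $a(\tau)$ is an analytic arc in a fibre, then
$h=F\circ\psi_{a(\tau)}$ satisfies $\partial_\tau h=\dot a\cdot\partial_xh$. So $h$
vanishes for all $\tau$ if it vanishes for one.) The number of components of
$L\cap\psi^{-1}(b)$ is bounded \cite[Theorem 3.14]{BM88}. Hence there exists
$s\ge2$, independent of $S$, such that there are at most $s$ distinct ideals
$\cR_a$, $a\in S$.
\end{remark}

\begin{proposition}\label{prop:main}
There is a constant $C$ such that, for every $S\subset\Lr$ as above:
\begin{enumerate}
\item $\bnu_S=\min_{a\in S}\bnu_a\le\nu_S+C$, and $v_a\le C\bnu_a$ for all $a\in S$.
\item There exists $\alpha_S\in[0,C]$ such that $|l_S(k)-\alpha_Sk|\le C$ for all
$k\in\N$. In particular, $l_S(k)\le2Ck$.
\end{enumerate}
\end{proposition}

\begin{proof}
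Take $s$ from Remark \ref{rem:s}, $c$ and the frames from Proposition
\ref{prop:fam}, and $\beta$ from Lemma \ref{lem:lower}. By Proposition
\ref{prop:fam}(3), $\nu_S\le\min_a\nu_a\le\nu_S+c$. Therefore
$\bnu_S=\min_a\bnu_a\le\nu_S+2c$.

Let $a\in S$, let $F\in\mi\setminus\cR_a$ be a polynomial, and let
$0<\kappa<1/\bnu_a(F)$. The series $G$ of Lemma \ref{lem:power} satisfies
$\nu_a(G)\le\delta$, since $\nu_a(G)$ is an integer. Hence
\[
\kappa\,v_a(F)-\beta\ \le\ v_a(G)\ \le\ l_{\psi^*}(a,\delta)\ \le\ c .
\]
Letting $\kappa\to1/\bnu_a(F)$, we get $v_a(F)\le(c+\beta)\bnu_a(F)$. This
inequality is trivial for units and for elements of $\cR_a$, and it extends to
formal series by Remark \ref{rem:trunc}. So (1) holds.

Set
\[
\alpha_S\ :=\ \sup\{\mu_S(F)/\bnu_S(F)\colon\ F\in\mi\setminus\cR_S\},
\]
or $\alpha_S=0$ if $\cR_S=\mi$. By what we have just proved,
\[
\alpha_S\le c+\beta,\qquad l_S(k)\le\alpha_S(k+2c).
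\]

For the lower bound, let $F\in\mi\setminus\cR_S$. Choose $a\in S$ such that
$\bnu_a(F)=\bnu_S(F)$. Since $\bnu_I$ increases with $I$, we can assume that
$\cR_a$ is minimal among the $\cR_{a'}$, $a'\in S$. By Remark \ref{rem:trunc}, we
can also assume that $F$ is a polynomial. Apply Proposition \ref{prop:fam}(2) to
each of the ideals $\cR_{a'}\ne\cR_a$, and multiply the resulting series. We get
$H$ belonging to all these ideals, such that $\nu_a(HG)\le\nu_a(G)+sc$ for all $G$.

Put $c'=(s+1)c$, and let $k>c'$. Take $G$ from Lemma \ref{lem:power}, with
$\kappa=(k-c')/\bnu_S(F)$. Then
\[
\nu_S(HG)\ \le\ \nu_a(HG)\ \le\ (k-c')+\delta+sc\ \le\ k .
\]
Let $a'\in S$. If $\cR_{a'}\ne\cR_a$, then $\mu_{a'}(HG)=\infty$. If
$\cR_{a'}=\cR_a$, then $\mu_{a'}(HG)\ge\kappa\mu_S(F)-\beta$, by Lemma
\ref{lem:lower}. Thus $l_S(k)\ge\kappa\mu_S(F)-\beta$. Taking the supremum over
$F$, we obtain
\[
l_S(k)\ \ge\ \alpha_S(k-c')-\beta .
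\]
The last inequality is trivial if $k\le c'$. This proves (2).
\end{proof}

\section{Proofs of the main theorems}

Proposition \ref{prop:main} applies to a compact subset of any $\K$-analytic
manifold: cover it by finitely many coordinate balls, and complexify if $\K=\R$.
We will also use the following observation. If $S'\subset S$ and
$\cR_{S'}=\cR_S$, then
\begin{equation}\label{eq:sub}
l_S\ \le\ l_{S'} .
\end{equation}
The next lemma is used to extend the converse part of Izumi's theorem \cite{Iz}
to reducible germs.

\begin{lemma}\label{lem:count}
If $\psi$ has generic rank $r$ at $a$ and $l\ge1$, then
$\{F\colon v_a(F)\ge l\}$ has codimension at most $l^r$ in $\C\ps y$.
\end{lemma}

\begin{proof}
Order the monomials in $x$ by degree and then lexicographically. The codimension
is the number of initial exponents of degree $<l$ of the series $F\circ\psi_a$.
Suppose that $r+1$ such series $f_0,\dots,f_r$ have linearly independent initial
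exponents. Then some minor of order $r+1$ of $(x_j\,\partial f_i/\partial x_j)$
has a nonzero coefficient at the sum of these exponents. This contradicts the
chain rule. So the exponents span a space of dimension $\le r$, and are determined
by a fixed set of at most $r$ of their coordinates.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main1}}]
The question is local on $X$. We can assume that $X$ is closed in an open subset
of $\C^p$, that $Y=\C^n$, and that $\vp$ is holomorphic on this open set. We
discard the isolated points of $X$, where the Chevalley function vanishes. Let
$\rho\colon M\to X$ be a resolution of singularities, and put $\psi=\vp\circ\rho$.
We apply Section \ref{sec:rel} on the compact set $\rho^{-1}(L)$, both to
$\psi=\vp\circ\rho$ and to $\rho=\mathrm{id}\circ\rho$. Let $C$ be a constant of
Proposition \ref{prop:main} for both.

Let $a\in L$ and $S=\rho^{-1}(a)$. The germ of $\rho$ at a point of $S$ maps into
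an irreducible component $X_i$ of $X_a$, with generic rank $\dim X_i$, and every
component occurs in this way. So $\rho$ is regular, and its ideal of relations at
such a point is the completed ideal of $X_i$. Let $\nu'$, $\bnu'$, $\mu'$ denote
the functions $\nu_S$, $\bnu_S$, $\mu_S$ for the mapping $\rho$. Since $X$ is
reduced, $\nu'$ is the order in $\Oh_{X,a}$. We have
\[
\nu'\ \le\ \mu'\ \le\ \bnu'\ \le\ \nu'+C .
\]
The middle inequality follows from Lemma \ref{lem:power}(1) and Remark
\ref{rem:trunc}, since an arc in $X$ lifts to $M$ after ramification. The last
is Proposition \ref{prop:main}(1).

For the mapping $\psi$, we have $\cR_S=\Ker\vph^*_a$ and
$\mu_S(F)=\mu'(F\circ\vp_a)$. Therefore
\begin{equation}\label{eq:compare}
l_S(k)-C\ \le\ l_{\vp^*}(a,k)\ \le\ l_S(k).
\end{equation}
At a point of $S$ over $X_i$, $\psi$ has the same generic rank and the same
relations as $\vp|X_i$. So, if $\vp$ is regular at $a$, then $\psi$ is regular at
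every point of $S$. Assertion (1) now follows from Proposition \ref{prop:main}(2).

For (2), suppose that $l_{\vp^*}(a,\cdot)$ has a linear bound. Choose a point
$\ta_i\in S$ over each $X_i$, and put $\cP_i=\cR_{\ta_i}$; thus
$\cR_S=\bigcap\cP_i$. Proposition \ref{prop:main}(1) for $\rho$ gives
$\min_iv_{\ta_i}(F)\le C(\nu'(F\circ\vp_a)+C)$. Hence there is an integer $q\ge1$,
which may depend on $a$, such that
\[
\min_iv_{\ta_i}(F)\ge qk\ \Longrightarrow\ F\in\cR_S+\mi^k .
\]

Let $\cP$ be minimal among the $\cP_i$. Choose $H\notin\cP$ belonging to all
$\cP_i\ne\cP$. Suppose that $v_{\ta_i}(F)\ge qk$ whenever $\cP_i=\cP$. Then
$HF\in\cP+\mi^k$. By the Artin--Rees lemma, $F\in\cP+\mi^{k-c}$ if $k\ge c$, where
$c$ is independent of $F$ and $k$. By Lemma \ref{lem:count},
\[
\dim_\C\C\ps y/(\cP+\mi^{k-c})=O(k^r),
\]
where $r$ is the largest generic rank of $\psi$ at a point $\ta_i$ with
$\cP_i=\cP$. So $\C\ps y/\cP$ has Krull dimension $\le r$. By Gabrielov's theorem,
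$\psi$ is regular at some $\ta_i$ with $\cP_i=\cP$.

Let $S'$ be the set of regular points of $\psi$ in $S$. We have shown that
$\cR_{S'}=\cR_S$. By \eqref{eq:compare}, \eqref{eq:sub} and Proposition
\ref{prop:main}(2), $l_{\vp^*}(a,k)\le l_{S'}(k)\le2Ck$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main2}}]
We again discard the isolated points of $X$. For $j\ge1$, let $X^j$ be the closure
of the set of points where $X$ has local dimension $j$. It is subanalytic, of
pure dimension $j$ or empty. By the uniformization theorem
\cite[Theorem 0.1]{BM88}, $X^j$ is the image of a proper real-analytic mapping
from a manifold $M_j$. We can omit the components of $M_j$ on which the generic
rank is $<j$, without changing the image. Let $\psi\colon\coprod M_j\to\R^n$ be the
resulting proper mapping onto $X$. We apply Section \ref{sec:rel} on
$\psi^{-1}(K)$, with $\K=\R$, $\rho=\psi$ and $\vp=\mathrm{id}$.

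Let $b\in K$ and $S=\psi^{-1}(b)$. Then $\cR_S$ is the complexification of
$\Fb(X)$. By curve selection, $|T^l_bF\circ\psi|/|\psi-b|^l$ is bounded near the
compact set $S$ if and only if it is bounded along every analytic arc starting in
$S$ and not contained in $S$. The latter means that $\mu_S(F)\ge l$. So
$\mu_{X,b}(F)$ is the integer part of $\mu_S(F)$, and
\[
l_S(k)-1\ \le\ l_X(b,k)\ \le\ l_S(k).
\]

(1) By Proposition \ref{prop:main}, it is enough to show that $\psi$ is regular at
every point of $S$. Near $b$, $X$ is the image of a proper regular mapping
$\psi'$. Cover $\psi'^{-1}(b)$ by the interiors of finitely many small closed
balls $B_i$. We can do this so that $\psi'(B_i)$ lies in the zero set of an ideal
$I_i\subset\cO_b$, where $\dim\cO_b/I_i$ is the generic rank $r_i$ of $\psi'$ on
$B_i$. The local dimension of $X$ is $\ge r_i$ at the points of $\psi'(B_i)$. So
$X^j\subset\bigcup_{r_i\le j}\psi'(B_i)$ near $b$. The elements of
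$\bigcap_{r_i\le j}I_i$ are therefore relations of $\psi$ at each point of
$S\cap M_j$. Hence $r^3\le j=r^1$ at these points.

(2) By \eqref{eq:sub} and Proposition \ref{prop:main}, it is enough to show that
each minimal prime $\cP$ of $\Fb(X)$ is the ideal of relations of $\psi$ at a
regular point of $S$. By hypothesis, there is a proper regular mapping $\psi'$
into $X$ such that $\Fb(X)$ is the intersection of the finitely many ideals of
relations of $\psi'$ over $b$. So $\cP$ is one of them, say at the point $a'$. Let
$r=\dim\Oh_b/\cP$. Then $r\ge1$, and $\psi'$ has generic rank $r$ at $a'$. It
therefore maps a neighbourhood of $a'$ into $X''=\bigcup_{j\ge r}X^j$, so that
$\Fb(X'')\subset\cP$. Hence $\cP$ contains $\Ker\hat\psi^*_a$, for some
$a\in S\cap M_j$ with $j\ge r$. By minimality, $\cP=\Ker\hat\psi^*_a$. At $a$ we
have $r\le j=r^1\le r^2=r$, and $\psi$ is regular by Gabrielov's theorem.
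\end{proof}

\section{Examples}

\begin{example}[A linear bound without a two-sided estimate]\label{ex:sqrt}
Let $X\subset\C^5$ be the union of the subspaces $\{u=w=0\}$ and
$\{x_1=x_2=x_3=0\}$, and let
\[
\vp=(x_1+u,\ x_2+uw,\ x_3^2+ue^w).
\]
On the second component, $\vp$ is a version of Osgood's mapping. There are no
relations at $0$. The order of $\vph^*_0(F)$ is the minimum of its orders on the
two components, and also the minimum over the homogeneous parts of $F$. So
$l_{\vp^*}(0,k)$ is attained by a form $F=y_3^{k-j}Q$, where $Q$ has degree $j$ and
is not divisible by $y_3$.

The two orders of this form are $2k-j$ and $k+\ord Q(1,w,e^w)$. As $Q$ runs over
all forms of degree $j$, the functions $Q(1,w,e^w)$ make up the solution space of
a linear differential equation of order $\binom{j+2}2$ with constant
coefficients. Their largest finite order is therefore $j(j+3)/2$. Since this
increases with $j$, it is attained by a form not divisible by $y_3$. Thus
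\[
l_{\vp^*}(0,k)=k+\max_{0\le j\le k}\min\{k-j,\ j(j+3)/2\}=2k-\sqrt{2k}+O(1).
\]
\end{example}

The remaining examples use a construction in the spirit of \cite{Pa}. For
$i\ge1$, put $t_i=2^{-i-2}$ and $N_i=i2^i$. Let
\[
f(t,w)=\sum_{j\ge1}w^{2^j}\prod_{i<j}(t-t_i)^{N_i},\qquad |t|<1/2,\ |w|<1,
\]
and let $p_j$ denote the sum of the first $j$ terms.

\begin{example}[A nonreduced source]\label{ex:nonred}
Let $X$ be the space with coordinates $(t,u,w,\epsilon)$ defined by $\epsilon^2=0$,
and let $\vp=(t,u,uw,\epsilon,\epsilon f(t,w))$. Consider the point
$a_i=(t_i,0,0,0)$. Modulo $(y_4,y_5)^2\subset\Ker\vph^*_{a_i}$, any series $F$ has
the form $F_0+y_4F_1+y_5F_2$, with $F_0,F_1,F_2\in\C\ps{y_1,y_2,y_3}$. Its pull-back
is $h_0+\epsilon(h_1+fh_2)$, where $h_e=F_e(t-t_i,u,uw)$. Let $\omega$ denote order
with respect to $(t-t_i,u)$. Then $\omega(h_e)=\ord F_e$. Comparing the exponents
of $w$ and $u$, we get
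\[
\ord h_0\le2\omega(h_0),\qquad \ord(h_1+p_jh_2)\le2\omega(h_1+p_jh_2)+2^j .
\]

Suppose that the pull-back has order $>2^{j+2}$. Since $\ord(f-p_j)\ge2^{j+1}$ for
every $j$, the series $h_0$, $h_1+p_jh_2$ and $h_1+p_{j+1}h_2$ all have
$\omega\ge2^{j-1}$. But $\omega(p_{j+1}-p_j)\le N_i$. Hence each $F_e$ has order
$\ge2^{j-1}-N_i$. So $\Ker\vph^*_{a_i}=(y_4,y_5)^2$, and $l_{\vp^*}(a_i,\cdot)$ has
a linear bound.

On the other hand, the polynomial
$y_2^{2^i}\bigl(y_5-y_4\,p_i(t_i+y_1,y_3/y_2)\bigr)$ has pull-back
$\epsilon u^{2^i}(f-p_i)$. Therefore $l_{\vp^*}(a_i,2^i+1)\ge i2^i$, and there is no
uniform linear bound along the convergent sequence $(a_i)$.
\end{example}

\begin{example}[Pointwise linear bounds for a subanalytic set]\label{ex:set}
Let $X\subset\R^4$ be the image of $[-1/4,1/4]^3$ by
$(t,u,w)\mapsto(t,u,uw,uf(t,w))$. Where $u\ne0$, $X$ is semianalytic, hence Nash.
Let $b=(t_0,0,0,0)\in X$. Write $f=p+(t-t_0)^Ng$, where $(p,N)=(p_i,N_i)$ if
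$t_0=t_i$ for some $i\ge1$, and $(p,N)=(0,0)$ otherwise. The series $g(t_0,w)$ has
infinitely many terms and unbounded gaps, so it is transcendental. The polynomial
mapping
\[
\Gamma(u,s,w,\zeta)=\bigl(su,\ u,\ uw,\ u\,p(t_0+su,w)+u(su)^N\zeta\bigr)
\]
has generic rank $4$. If $F\ne0$, then $F\circ\Gamma=u^jQ(s,w,\zeta)+O(u^{j+1})$,
where $Q$ is a nonzero polynomial. By Theorem \ref{thm:main1}, $j\le C_b\ord F$.

For $(s,w)$ in a nonempty open set, the arc
$u\mapsto b+\Gamma(u,s,w,g(t_0+su,w))$ lies in $X$ for small $u\ge0$, and has order
$1$. Since $Q(s,w,g(t_0,w))\not\equiv0$, $F$ has order $j$ along a general such
arc. Thus $\mu_{X,b}(F)\le C_b\ord F$. It follows that $\Fb(X)=0$ and
$l_X(b,k)\le C_bk$. So $l_X$ has a linear bound at every point of $X$.

If $t_0=t_i$, however, the polynomial
$y_2^{2^i-1}y_4-y_2^{2^i}p_i(t_i+y_1,y_3/y_2)$, in coordinates centred at $b$, has
order $2^i$ and equals $u^{2^i}(t-t_i)^{N_i}g$ on $X$. Hence
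$l_X(b,2^i)\ge(i+1)2^i$, and $l_X$ has no uniform linear bound.
\end{example}

\end{document}
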